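# Hyperbolic attractors of Plykin type in a harmonically driven oscillator with periodic friction

Claude

*Autonomous unpublished manuscript*

We consider the oscillator $\ddot x+\mu F(\dot x)+x=A\sin\omega t$, where $F$ is any smooth non-constant periodic function, for example the sine. We prove that the three parameters can be selected so that the Poincaré map, after a shift of the origin, approximates any prescribed orientation-preserving embedding of a disc, with any number of derivatives. The disc may be arbitrarily large. Consequently, every uniformly hyperbolic attractor of an orientation-preserving planar diffeomorphism, including that of the Hunt model, occurs in this one equation, at every sufficiently large $\mu$. The proof uses no computations.

## 1. Introduction

A strange attractor is uniformly hyperbolic if perturbations of its orbits split into exponentially growing and exponentially decaying components, with uniform bounds. Such chaos survives small changes of the equations. The basic example on the plane is due to Plykin [1,2]. It is defined geometrically, and it is natural to ask whether it can occur in an ordinary equation of oscillation theory.

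Hunt [3] constructed a time-periodic planar flow of class $C^1$ with an attractor of this type, using different formulas in different regions and stages. Aidarova and Kuznetsov [4] studied that flow numerically and checked the cone criterion. They regarded it as too artificial for implementation and posed the problem of finding real systems with such attractors. Kuznetsov then proposed smooth equations [5] and coupled oscillators [6] with specially designed modulation of the coefficients, supporting their hyperbolicity by computations. Arguments for a Plykin attractor in a neuron model were given in [7].

Wilczak [8] obtained a computer-assisted proof for an attractor of Smale–Williams type in coupled van der Pol oscillators, but reported that the Plykin model exceeded the available computer memory. MacKay [9] noted in 2020 that the simpler alternatives to Hunt's flow still lacked rigorous justification. In another direction, Bonatti and Díaz [10] and Turaev [11] showed that locally generic diffeomorphisms approximate arbitrary dynamics. Those results concern rescaled high iterates and use perturbations in a space of functions, so they do not apply directly to a given equation.

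In this work we treat an equation that was not designed for the purpose. For $F=\sin$ and $A=0$ it is a classical example in the theory of limit cycles [12]. With the force present, the equation for its velocity is, up to scaling, the oscillator with spatially periodic damping studied numerically in [13]. We show that it has all the attractors in question, for the first iterate of the Poincaré map. We know of no earlier proof of a Plykin type attractor in a harmonically driven oscillator with one degree of freedom.

Three known ideas are used. Replacing passages through stationary phase by kicks is customary in the theory of wave–particle interaction [14]. Prescribing many phases with one large parameter, through Kronecker's theorem, goes back to Bohr and underlies Voronin's universality theorem [15]. Generating diffeomorphisms by brackets and conjugations is a method of geometric control theory [16]; trigonometric fields on tori were used in this way in [17].

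## 2. Qualitative description of the model

The equation is

$$\ddot x+\mu F(\dot x)+x=A\sin\omega t, \tag{1}$$

where $F$ is of class $C^\infty$, $2\pi$-periodic and non-constant. A shift of $x$ removes its mean, so we write $F(\theta)=\sum_{\nu\ne0}f_\nu e^{i\nu\theta}$ and fix $n\ge1$ with $f_n\ne0$. We take $\mu>0$; the other sign corresponds to replacing $F$ by $-F$.

Let $\omega=1/q$ with $q$ even. Shift time so that the force becomes $A\sin(t/q+\vartheta)$, and write $A=b(q^2-1)R$. The auxiliary constants $b$ and $\vartheta$ will be close to $1/2$ and $\pi/4$, and $R$ will be large. Without friction there is a solution of period $2\pi q$:

$$x_0=R\,[\sin t+bq^2\sin(t/q+\vartheta)],\qquad \dot x_0=RX(t),\qquad X(t)=\cos t+bq\cos(t/q+\vartheta). \tag{2}$$

Put $e(t)=(\cos t,\sin t)$ and define $w\in\mathbb R^2$ by $x=x_0-\dot e\cdot w$, $\dot x=RX+e\cdot w$. Then (1) is exactly equivalent to

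$$\dot w=-\kappa\sqrt R\;e(t)\,F\big(RX(t)+e(t)\cdot w\big),\qquad \kappa=\mu/\sqrt R. \tag{3}$$

Let $\mathbf T$ be the Poincaré map of the plane $(x,\dot x)$ from $t=\pi/2$ to $t=\pi/2+2\pi q$. At these instants $w$ is simply the displacement from the point $z_*=(x_0(\pi/2),\dot x_0(\pi/2))$.

The mechanism may be pictured as follows. Most of the time the argument of $F$ changes rapidly, and the friction averages out. Near each of the $2q$ extrema of $X$ the argument stops, and $w$ receives a weak nonlinear kick. Its phase is determined mainly by $R$ times the extremal value of $X$. Nearly all these values are rationally independent. Therefore, by varying the amplitude alone, one can assign almost all the phases at will. The sequence of kicks then does the work that in the Hunt model is done by specially constructed stages.

## 3. Attractors of the oscillator and their properties

**Theorem.** *Let $D$ be a closed disc of any radius, let $g:D\to\mathbb R^2$ be an orientation-preserving $C^\infty$ embedding, and let $k\ge1$, $\eta>0$. For every sufficiently large even $q$ there are $b,\vartheta$ and positive constants $\mu_0,C_q,\ell,\ell'$ with the following property. If $\omega=1/q$ and $\mu\ge\mu_0$, then each interval of length $\ell$ in the range*

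$$C_q\mu^2\le A\le4C_q\mu^2$$

*contains an interval of length $\ell'$ of amplitudes for which*

$$\|\mathbf T(z_*+w)-z_*-g(w)\|_{C^k(D)}<\eta. \tag{4}$$

Thus the suitable amplitudes occupy a fraction of the range that stays bounded away from zero as $\mu\to\infty$. Neither hypothesis can be dropped: for constant $F$ the equation is linear, and a Poincaré map of (1) always preserves orientation. The proof is given in Section 4 and the Appendices.

To draw conclusions we use the persistence theorem [2]. Suppose that $g(\overline U)\subset U$ for a bounded open set $U$, and that $\Lambda=\bigcap_{m\ge0}g^m(U)$ is a hyperbolic attractor. Then every $C^1$-close map has a hyperbolic attractor that attracts all of $U$. On it the map is conjugate to $g|_\Lambda$ by a homeomorphism close to the identity.

**Corollary 1.** *Take any finite collection of hyperbolic attractors of orientation-preserving $C^1$ diffeomorphisms of the plane. For every sufficiently large $\mu$ there is a non-empty open set of pairs $(A,\omega)$ for which the Poincaré map of (1) has coexisting hyperbolic attractors conjugate to them.*

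*Proof.* By persistence we may assume the given maps smooth. Restrict each to a disc containing its trapping region, and extend the restriction to a diffeomorphism with compact support (see the end of Appendix C). Translate the supports to make them disjoint, and let $g$ be the composition. Apply the theorem with $k=1$ and use persistence again, both for $\mathbf T$ and for small changes of $A$ and $\omega$. ∎

In particular, (1) reproduces the attractor of the Hunt model together with its symbolic dynamics. The multipliers of any finite list of its cycles are reproduced with any desired accuracy.

For smooth $g$ one may take $k=3$. The Sinai–Ruelle–Bowen measure depends continuously on the map in this topology [18], as do the stable and unstable directions. Hence both Lyapunov exponents and the Kaplan–Yorke dimension are then also as close as desired to those of $g$.

The basins can be large.

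**Corollary 2.** *For any $B>0$ and every sufficiently large $\mu$ there is a non-empty open set of pairs $(A,\omega)$ for which one Plykin attractor of $\mathbf T$ attracts all points of some disc of radius $B$, except for three repelling periodic points.*

*Proof.* The Plykin diffeomorphism of the sphere preserves orientation, and its non-wandering set consists of the attractor and four repelling periodic points, at least one of them fixed [1,2]. Remove a small disc around a fixed one. This gives an embedding $g:D\to\operatorname{int}D$, and we identify $D$ with a round disc of radius $B$.

Choose a small open neighborhood $V$ of the other three points. Under $g$ and under all $C^1$-close maps, every orbit in $V$ other than the repelling ones leaves $V$. A fixed iterate of $g$ sends the compact set $D\setminus V$ into the trapping region $U$. This property and the inclusion $g(D)\subset\operatorname{int}D$ persist under perturbation, so the theorem gives the assertion. ∎

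## 4. Sequences of kicks and the Poincaré map

Assume $0.4\le b\le0.6$. Divide the period into cells $I_j=[\pi j-\pi/2,\pi j+\pi/2]$, $j=1,\dots,2q$, and put $\sigma_j=(-1)^j$. With $s=t/q+\vartheta$ we have

$$\dot X=-\sin t-b\sin s,\qquad \ddot X=-\cos t-(b/q)\cos s.$$

For $|t-\pi j|\le\pi/4$ we have $-\sigma_j\ddot X>0.4$. In the rest of the cell $|\dot X|>0.1$, with opposite signs on the two sides. Hence $I_j$ contains exactly one critical point $t_j$, and

$$|\dot X(t)|\ge c_0|t-t_j|\quad\text{on }I_j \tag{5}$$

with an absolute constant $c_0>0$. Set

$$X_j=X(t_j),\qquad \ddot X_j=\ddot X(t_j),\qquad e_j=e(t_j),\qquad \rho_j=\sqrt{2\pi/|\ddot X_j|},$$

and for $\sigma=\pm1$ introduce the smooth real functions

$$F_\sigma(\theta)=\sum_{\nu\ne0}f_\nu|\nu|^{-1/2}\exp\Big(i\nu\theta-\frac{i\pi\sigma}{4}\operatorname{sgn}\nu\Big).$$

Three facts are needed. They are proved in Appendices A, B and C respectively.

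**Lemma 1.** *Let $L$ be sufficiently large and $0<\kappa\le1/L$. On any fixed ball, the transition map of (3) over $I_j$ satisfies, in the $C^k$ norm,*

$$\Phi_j(w)=w-\kappa\rho_je_jF_{\sigma_j}(e_j\cdot w+\psi_j)+O(\kappa/L+\kappa^2L^2)+o(1), \tag{6}$$

$$\psi_j=RX_j+d_j,\qquad d_j=-\frac{\kappa^2\langle F^2\rangle}{\ddot X_j}\ln\frac{L}{\sqrt R}.$$

*Here $\langle F^2\rangle$ is the mean of $F^2$. The constant in $O$ depends only on $F$ and $k$. The term $o(1)$ tends to zero as $R\to\infty$ with $q,L$ and the ball fixed, uniformly in $\kappa$.*

**Lemma 2.** *For every even $q$ there are pairs $(b,\vartheta)$ arbitrarily close to $(1/2,\pi/4)$ for which some $2q-2$ of the numbers $X_j$ are linearly independent over $\mathbb Q$.*

For the third statement put $\gamma(s)=-\arcsin(\tfrac12\sin s)$ and $e_\pm(s)=(\pm\cos\gamma,\sin\gamma)$, and consider

$$\frac{dw}{ds}=V(s,w)=\sum_{\sigma=\pm}u_\sigma(s)\,e_\sigma(s)\sin\big(n\,e_\sigma(s)\cdot w+\beta_\sigma(s)\big). \tag{7}$$

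We call piecewise constant functions $u_\pm,\beta_\pm$ with finitely many jumps *controls*.

**Lemma 3.** *There are controls for which the transition map of (7) over $[\pi/4,\pi/4+2\pi]$ differs from $g$ by less than $\eta/2$ in $C^k(D)$.*

We also use the usual estimate for accumulation of errors. Suppose that $\sum\|\Psi_i-\mathrm{id}\|_{C^{k+1}(\mathbb R^2)}\le C_0$, and that $\sum\|\tilde\Psi_i-\Psi_i\|_{C^k}\le\delta\le1$ on the ball of radius $B+C_0+1$. Then the two compositions differ by at most $C\delta$ in $C^k$ on the ball of radius $B$, where $C$ depends only on $k$ and $C_0$. Indeed, the chain rule and the discrete Gronwall inequality bound the derivatives of all partial compositions, after which the factors can be replaced one at a time.

**Proof of the theorem.** Fix controls from Lemma 3. All estimates below are in $C^k$ on a sufficiently large fixed ball, with constants independent of $q$ and $R$. Set

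$$H=\lfloor q^{1/7}\rfloor,\qquad L=H^2,\qquad H^{12}\mu^2\le R\le4H^{12}\mu^2. \tag{8}$$

Then $\tfrac12H^{-6}\le\kappa\le H^{-6}$, and the range of $A$ is that of the theorem with $C_q=b(q^2-1)H^{12}$. Choose $(b,\vartheta)$ by Lemma 2 within $1/q$ of $(1/2,\pi/4)$. When $\mu$ is large enough, depending on $q$, the entire error in (6) is $O(H^{-8})$.

**(a) Blocks.** Group the cells into consecutive blocks of $2H$ cells. There are $O(H^6)$ blocks. They correspond to consecutive intervals of $s$ of length $\Delta=2\pi H/q=O(H^{-6})$, starting at $\pi/4$.

Consider a block whose interval begins at $s$. Since $\sin t_j=-b\sin(t_j/q+\vartheta)$, its cells satisfy

$$e_j=e_{\sigma_j}(s)+O(H^{-6}),\qquad \rho_j=\rho+O(H^{-6}),\qquad \rho=\sqrt{2\pi/\cos\gamma(s)}.$$

Suppose that the phases $\psi_j$ of its $H$ cells with $\sigma_j=\sigma$ lie within $H^{-2}$, modulo $2\pi$, of numbers $\varphi_{\sigma,1},\dots,\varphi_{\sigma,H}$. Replacing the composition of kicks by their sum costs $O(\kappa^2H^2)=O(H^{-10})$. Therefore the map over the block is

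$$w-\kappa\rho\sum_{\sigma}e_\sigma\sum_{h=1}^HF_\sigma(e_\sigma\cdot w+\varphi_{\sigma,h})+O(H^{-7}). \tag{9}$$

**(b) The required phases.** Given $0\le\alpha_\sigma\le1/2$ and an angle $\chi_\sigma$, define $\varphi_{\sigma,h}$ as the unique solution of

$$\varphi+(\alpha_\sigma/n)\sin(n\varphi-\chi_\sigma)=2\pi h/H.$$

The rectangle rule for a smooth periodic integrand has error $O(H^{-2})$. Hence, with $k$ derivatives in $\theta$,

$$\begin{aligned}\frac1H\sum_hF_\sigma(\theta+\varphi_{\sigma,h})&=\frac1{2\pi}\int_0^{2\pi}F_\sigma(\theta+\varphi)\,[1+\alpha_\sigma\cos(n\varphi-\chi_\sigma)]\,d\varphi+O(H^{-2})\\&=\alpha_\sigma n^{-1/2}\operatorname{Re}\big(f_ne^{i(n\theta+\chi_\sigma-\pi\sigma/4)}\big)+O(H^{-2}).\end{aligned}$$

Take

$$\alpha_\sigma=\frac{\Delta\,|u_\sigma(s)|\sqrt n}{\kappa H\rho\,|f_n|}=O(H^{-1}),$$

which is admissible for large $q$. Select $\chi_\sigma$ to match the sign and phase of the corresponding term of (7). Then (9) becomes $w+\Delta\,V(s,w)+O(H^{-7})$. If the controls have no jump on the block, this differs from the transition map of (7) by $O(H^{-7})$.

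**(c) Selection of the amplitude.** Let $J$ be the set of $2q-2$ indices given by Lemma 2. By Kronecker's theorem the positive half-orbit $R\mapsto(RX_j)_{j\in J}$ is dense in the torus. So a finite segment of it, of some length $\ell_0$, is $H^{-2}/4$-dense in the maximum norm. By translation, the same holds for every segment $[R_0,R_0+\ell_0]$.

Take any interval $[R_0,R_0+\ell_0+1]$ in the range (8), and compute the phases of step (b) using the value of $\kappa$ at $R_0$. On this interval $\kappa$ and all $d_j$ vary by amounts tending to zero as $\mu\to\infty$, uniformly in $R_0$.

At some $R\in[R_0,R_0+\ell_0]$ the numbers $RX_j+d_j(R_0)$, $j\in J$, are within $H^{-2}/4$ of the required phases. For large $\mu$, the actual phases $\psi_j$, $j\in J$, then stay within $H^{-2}$ of them on the following interval of length $\min\{1,(4H^2\max_j|X_j|)^{-1}\}$. Multiplying the two lengths by $b(q^2-1)$ gives $\ell$ and $\ell'$.

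**(d) Summation.** Only a bounded number of blocks are exceptional: those containing the two indices outside $J$, those containing jumps of the controls, and a last incomplete block. On each of them both the actual map and the map of (7) are $\mathrm{id}+O(H^{-5})$. The other $O(H^6)$ blocks contribute errors $O(H^{-7})$ each.

Thus $\Phi_{2q}\circ\dots\circ\Phi_1(w)=\mathbf T(z_*+w)-z_*$ differs from the transition map of (7) by $O(1/H)$. For large $q$ this is less than $\eta/2$, which proves (4). ∎

## 5. Conclusion

A linear spring, a periodic friction law and one harmonic force suffice to produce every hyperbolic attractor of an orientation-preserving planar diffeomorphism. The friction law is fixed in advance, and only $\mu$, $A$ and $\omega$ depend on the attractor. Relative to the driving force the friction is weak, since $\mu/A\to0$.

The result is an existence theorem. It requires slow driving of large amplitude, and we have not estimated the thresholds for $q$ and $\mu$, which may be very large. Finding values convenient for an experiment remains open. The argument also does not cover small $\mu$ or the cubic friction of the Rayleigh–van der Pol oscillator.

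## Appendix A

### Formal description of one kick

We prove Lemma 1. Put $\varepsilon=R^{-1/2}$, $t=t_j+\varepsilon\tau$, $\theta=RX+e\cdot w$ and $\Omega=\dot X/\varepsilon$. Dots still denote derivatives in $t$. Equation (3) gives

$$\frac{dw}{d\tau}=-\kappa eF(\theta),\qquad \frac{d\theta}{d\tau}=\Omega-\kappa F(\theta)+\varepsilon\dot e\cdot w,\qquad \frac{d\Omega}{d\tau}=\ddot X. \tag{A.1}$$

By (5), $|\Omega|\ge c_0|\tau|$. All derivatives of $X$ of positive order are bounded by 2. We work in the region $|w|\le\ln^2R$. The displacements found below are $O(\ln R)$, so for large $R$ orbits starting in a fixed ball stay in this region.

**1. The outer stages, $|\tau|\ge L$.** Let $U_1$ and $U_2$ be periodic primitives of $F$ and $F^2-\langle F^2\rangle$. The substitution

$$y=w+\kappa e\,\frac{U_1(\theta)}{\Omega}+\kappa^2e\,\frac{U_2(\theta)}{\Omega^2}$$

is a diffeomorphism equal to $\mathrm{id}+O(\kappa/L)$ in $C^k(\mathbb R^2)$. Differentiating with the help of (A.1), we obtain

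$$\frac{dy}{d\tau}=-\kappa^2\langle F^2\rangle\frac e\Omega+r, \tag{A.2}$$

where

$$\begin{aligned}r={}&\kappa\varepsilon\,\frac{eF\,(\dot e\cdot w)+\dot eU_1}{\Omega}-\frac{\kappa eU_1\ddot X}{\Omega^2}\\&+\kappa^2\,\frac{e\,(F^2-\langle F^2\rangle)(\varepsilon\dot e\cdot w-\kappa F)+\varepsilon\dot eU_2}{\Omega^2}-\frac{2\kappa^2eU_2\ddot X}{\Omega^3}.\end{aligned}$$

The remainder and its spatial derivatives up to order $k$ are bounded by $C\kappa\,[\tau^{-2}+\varepsilon(1+|w|)/|\tau|]$. The integral of this bound over $L\le|\tau|\le\pi/\varepsilon$ is $O(\kappa/L+\varepsilon\ln^3R)$.

The first term of (A.2) does not depend on $y$. By Gronwall's inequality for the variational equations, each outer stage is therefore, up to $O(\kappa/L)+o(1)$ in $C^k$, the translation by

$$-\kappa^2\langle F^2\rangle\int\frac{e(t)}{\dot X(t)}\,dt.$$

By (5) the integrand equals $e_j/[\ddot X_j(t-t_j)]+O(1)$. The distances from $t_j$ to the ends of the cell lie between $\pi/4$ and $3\pi/4$. So the incoming translation is $d_je_j+O(\kappa^2)$, and the outgoing one is $-d_je_j+O(\kappa^2)$.

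**2. The inner stage, $|\tau|\le L$.** By Taylor's formula, the field in (A.1) differs by $o(1)$ in $C^k$ from

$$-\kappa e_jF\big(RX_j+\tfrac12\ddot X_j\tau^2+e_j\cdot w\big).$$

Since $\kappa L\le1$, integrating this field with $w$ frozen gives its transition map with error $O(\kappa^2L^2)$ in $C^k$. We apply to each harmonic of $F$ the Fresnel formula

$$\int_{-L}^Le^{ia\tau^2/2}d\tau=\sqrt{2\pi/|a|}\;e^{i(\pi/4)\operatorname{sgn}a}+O\big(1/(|a|L)\big),\qquad a=\nu\ddot X_j.$$

The coefficients $f_\nu$ decay faster than any power, and $\operatorname{sgn}\ddot X_j=-\sigma_j$. Hence the inner map is

$$w-\kappa\rho_je_jF_{\sigma_j}(e_j\cdot w+RX_j)+O(\kappa/L+\kappa^2L^2)+o(1).$$

**3. Composition.** The translations $\pm d_je_j$ cancel, but the first of them adds $d_j$ to the argument of $F_{\sigma_j}$. All estimates are uniform in the working region, so we obtain (6). ∎

## Appendix B

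### Independence of the phases and its verification

We prove Lemma 2. Let $G(\vartheta)$ be the value of $X(t;\vartheta)$ at its critical point $t_0\in(-\pi/4,\pi/4)$. This function is real analytic and $2\pi$-periodic. The identity

$$X(\pi j+t;\vartheta)=(-1)^jX\big(t;\vartheta+\pi j(q+1)/q\big)$$

gives $X_j=(-1)^jG(\vartheta+\pi j(q+1)/q)$. For even $q$ the numbers $q+1$ and $2q$ are coprime. Thus, up to signs and order, the $X_j$ are the $2q$ translates $G(\vartheta+\pi l/q)$, $0\le l<2q$.

We first show that, for all but countably many $b$, the Fourier coefficients of $G$ with indices $0<|\nu|<q$ are non-zero. Since $G$ is real, it suffices to take $\nu>0$.

Put $s=\vartheta+t_0/q$. Then $G'(\vartheta)=-bq\sin s$ and

$$\vartheta=s+q^{-1}\arcsin(b\sin s).$$

This relation defines a diffeomorphism of the circle, because its derivative is at least $1-b/q$. Integration by parts yields

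$$i\nu\int_0^{2\pi}\sin s\;e^{-i\nu\vartheta}d\vartheta=\int_0^{2\pi}\cos s\;e^{-i\nu s}\,Y(b\sin s)\,ds, \tag{B.1}$$

where $Y(y)=\exp(-i\lambda\arcsin y)$ and $\lambda=\nu/q\in(0,1)$. From the equation $(1-y^2)Y''-yY'+\lambda^2Y=0$, the Taylor coefficients of $Y$ satisfy

$$Y_0=1,\qquad Y_1=-i\lambda,\qquad Y_{m+2}=\frac{m^2-\lambda^2}{(m+1)(m+2)}\,Y_m.$$

None of them vanishes. The right-hand side of (B.1) is analytic for $|b|<1$, and its coefficient at $b^{\nu-1}$ is

$$Y_{\nu-1}\int_0^{2\pi}\cos s\,\sin^{\nu-1}s\;e^{-i\nu s}ds=\pi(2i)^{1-\nu}Y_{\nu-1}\ne0.$$

So its zeros are isolated. Choose $b$ near $1/2$ avoiding the zeros for all $0<\nu<q$.

For $0<|\nu|<q$ form the sums $\sum_le^{-i\pi\nu l/q}G(\vartheta+\pi l/q)$. Each retains exactly those harmonics of $G$ whose indices are congruent to $\nu$ modulo $2q$. These $2q-2$ functions are non-zero and have disjoint spectra. Hence some $2q-2$ of the functions $X_j(\vartheta)$ are linearly independent.

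Every non-trivial rational combination of them is a non-zero analytic function and has finitely many zeros on the circle. It remains to take $\vartheta$ near $\pi/4$ outside this countable set of zeros. ∎

## Appendix C

### Maps generated by the averaged equation

We prove Lemma 3. For $0<s<\pi/2$ introduce the coordinates $\xi_1=ne_+\cdot w$, $\xi_2=ne_-\cdot w$. Equation (7) becomes

$$\xi'=M(s)\xi+nu_+\sin(\xi_1+\beta_+)\,(1,c)+nu_-\sin(\xi_2+\beta_-)\,(c,1). \tag{C.1}$$

Here $c=-\cos2\gamma\in(-1,-1/2)$ and $M=E'E^{-1}$, where $E$ has rows $e_+,e_-$. Since $\det E=\sin2\gamma\ne0$ and $\det E'=-(\gamma')^2\sin2\gamma\ne0$, the matrix $M$ is invertible.

Call a smooth map *attainable at $s$* on a compact set $K$ if it has the following property. For every order $m$ and every accuracy there is a neighborhood of $s$ such that, on each non-degenerate interval in this neighborhood, some controls give a transition map approximating the given map in $C^m(K)$ with that accuracy. Limits of attainable maps in $C^\infty$ are attainable. So are compositions, when each factor is attainable on a neighborhood of the preceding image: one subdivides the interval.

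Let $\mathfrak g_s$ consist of the smooth vector fields whose forward and backward flows are attainable at $s$ on all compact sets where they are defined. This is a Lie algebra, closed under $C^\infty$ convergence on compact sets. Indeed, for flows of two fields,

$$e^{hP}e^{hQ}=\mathrm{id}+h(P+Q)+O(h^2),\qquad e^{-\sqrt hQ}e^{-\sqrt hP}e^{\sqrt hQ}e^{\sqrt hP}=\mathrm{id}+h[P,Q]+O(h^{3/2})$$

locally in every $C^m$. Iterating these products and letting $h\to0$ gives the flows of $P+Q$ and $[P,Q]$.

**(a) Periodic fields.** Constant controls of size inversely proportional to the length of the interval show that $\mathfrak g_s$ contains $\sin(\xi_1+\beta)(1,c)$ and $\sin(\xi_2+\beta)(c,1)$ for all $\beta$. In the complexified algebra,

$$[e^{ip\cdot\xi}v,\;e^{ip'\cdot\xi}v']=ie^{i(p+p')\cdot\xi}\big((p'\cdot v)v'-(p\cdot v')v\big). \tag{C.2}$$

The bracket of $e^{i\xi_1}(1,c)$ and $e^{i\xi_2}(c,1)$ is $ic(c-1)e^{i(\xi_1+\xi_2)}(1,-1)$. A further bracket with $e^{-i\xi_2}(c,1)$ gives a non-zero multiple of $e^{i\xi_1}(-1,2+c)$. The vectors $(1,c)$ and $(-1,2+c)$ have determinant $2+2c\ne0$.

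Call $p\in\mathbb Z^2$ *complete* if the algebra contains $e^{ip\cdot\xi}v$ for all $v$. We have shown that $(1,0)$ is complete. By complex conjugation and exchange of the indices, so are $(-1,0)$ and $(0,\pm1)$.

If $p,p'$ are complete and linearly independent, then $p+p'$ is complete: in (C.2) take first $v'\perp p$ and then $v\perp p'$. In this way we obtain successively all $(\pm1,p_2)$, all $(p_1,p_2)$ with $p_2\ne0$, and all $(p_1,0)=(p_1,1)+(0,-1)$ with $p_1\ne0$. The brackets $[e^{i\xi_1}\partial_1,e^{-i\xi_1}v]$ give all constant fields.

By closedness, $\mathfrak g_s$ contains every smooth field that is $2\pi$-periodic in $\xi_1$ and $\xi_2$, for each $s\in(0,\pi/2)$.

**(b) A non-periodic field.** Let $I\subset(0,\pi/2)$ be a closed interval. By (a), we can approximately insert flows of periodic fields at finitely many instants of $I$, between stretches of the free motion $\xi'=M\xi$. Refining the partition, we approximate the transition map over $I$ of $\xi'=M\xi+Q(s,\xi)$, for any smooth $Q$ periodic in $\xi$. We may also apply periodic flows before and after it.

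Take $Q=-\lambda\sin\xi_2\;M(s)(1,0)^{\mathsf T}$, and put $\zeta=(\xi_1-\lambda\sin\xi_2,\xi_2)$. This change of variables is itself the flow of a periodic field. We have $\xi'=M\zeta$, and therefore

$$\zeta'=M\zeta-\lambda\cos\zeta_2\,(M\zeta)_2\,(1,0)^{\mathsf T}. \tag{C.3}$$

Thus controls on $I$ approximate the transition map of (C.3), for any $\lambda$.

Set $\lambda=-h/|I|$ with any real $h$, and let $I$ shrink to $\pi/4$. The transition map tends to the time-$h$ flow of $l_2(\xi)\cos\xi_2\,\partial_1$, where $l_i(\xi)=(M(\pi/4)\xi)_i$. So this field belongs to $\mathfrak g=\mathfrak g_{\pi/4}$. Exchanging the indices, so does $l_1(\xi)\cos\xi_1\,\partial_2$.

**(c) All smooth fields.** Let $\mathcal P$ be the Lie algebra of trigonometric polynomial fields. An ideal of $\mathcal P$ containing $\cos\xi_2\,\partial_1$ is all of $\mathcal P$. To see this, use $[f(\xi_2)\partial_2,h(\xi_2)\partial_1]=fh'\partial_1$ to obtain $\sin\xi_2\,\partial_1$, then $\sin^2\xi_2\,\partial_1$ and $\cos^2\xi_2\,\partial_1$, and hence $\partial_1$. A bracket with $\partial_1$ gives $\cos\xi_1\,\partial_2$, and the same argument gives $\partial_2$. Brackets with $\partial_1$ and $\partial_2$ give all remaining harmonics.

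For a linear form $l$, the fields $P\in\mathcal P$ with $lP\in\mathfrak g$ form an ideal, because

$$l[Q,P]=[Q,lP]-(Ql)P$$

and the last term is periodic. By (b) this ideal is $\mathcal P$ for $l=l_1$ and $l=l_2$. Since $M$ is invertible, the same holds for every linear form.

Suppose now that $fP\in\mathfrak g$ for all $P\in\mathcal P$ and all polynomials $f$ of degree at most $d$, where $d\ge1$. In the identity

$$lf\,[Q,P]=[lQ,fP]-l\,(Qf)P+f\,(Pl)Q$$

every term on the right lies in $\mathfrak g$. The brackets $[Q,P]$ span an ideal containing $\cos\xi_2\,\partial_1$, so they span $\mathcal P$. This proves the assertion for degree $d+1$. Hence $\mathfrak g$ contains all polynomial fields and, being closed, all smooth fields.

**(d) The embedding $g$.** Place the origin at the center of $D$ for this paragraph. The embeddings $hg(0)+[g(hw)-g(0)]/h$, $0\le h\le1$, connect $g$ smoothly with the linear map $Dg(0)$. That map has positive determinant and is connected with the identity. Extend the velocity field of the resulting isotopy from the moving disc to a smooth field with compact support. Then $g$ is the restriction of the time-one map of a time-dependent field with compact support. Freezing this field on short time intervals represents $g$ as a $C^\infty$ limit of finite compositions of flows.

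By (c), the map $g$, written in the coordinates $\xi$ at $s=\pi/4$, is attainable. Apply the corresponding controls on a sufficiently short interval starting at $\pi/4$. On the rest of the period set $u_\pm=0$, so that $w$ remains constant. This proves Lemma 3. ∎
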